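\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Dispersion on trees by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica and Ignat on the Schr\"odinger
equation on a finite tree with infinite external edges. On each edge the solution
is a free solution on the line, whose initial datum is a summable series of
translated and reflected copies of the given one. This yields the representation
formula and the dispersive estimate without any use of the resolvent. The constant
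is independent of the lengths of the edges, and step-function coefficients are
covered by the same argument.
\end{abstract}

\maketitle

\section{Introduction}

On the real line, the linear Schr\"odinger equation $iu_t+u_{xx}=0$ is solved by a
convolution:
\begin{equation}\label{free}
e^{it\partial_x^2}u_0=k_t*u_0,\qquad
k_t(x)=\frac{e^{-i\frac{\pi}{4}\operatorname{sgn}t}}{\sqrt{4\pi|t|}}\,
e^{i\frac{x^2}{4t}}.
\end{equation}
This group preserves the $L^2$ norm, and it maps $L^1$ into $L^\infty$ with norm
$(4\pi|t|)^{-1/2}$. The Strichartz estimates, and with them the Cauchy theory of
the nonlinear equation, rest on these two facts \cite{Caz}.

We are concerned with the same equation on a tree $\Gamma$ with finitely many edges,
the external ones being half-lines, and with Kirchhoff conditions at the vertices.
Such networks serve as models of branched quantum wires \cite{BK}. Precise
definitions are in Section~\ref{notations}.

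Dispersion was obtained for star graphs in \cite{ACFN}, and for regular trees by
Ignat \cite{Ig}, who reduced the problem to Banica's theorem on step-function
coefficients on the line \cite{Ba}. General trees were treated by Banica and Ignat
\cite{BI}. They express the solution through the resolvent and bound its
determinant from below near the imaginary axis, by an induction on the vertices that
has to carry a second determinant along. They then expand the inverse of the
determinant by a Wiener-type theorem for almost periodic functions. The later
results on $\delta$ couplings \cite{BI2} and on more general graphs \cite{AAN} also
go through the resolvent and its determinant.

Our purpose is to give a simpler proof of the main theorem of \cite{BI}, which reads
as follows.

\begin{theo}\label{main}
For $u_0\in L^1(\Gamma)\cap L^2(\Gamma)$ and $t\neq0$,
\begin{equation}\label{repr}
e^{it\Delta_\Gamma}u_0(x)=\sum_{\lambda}\frac{a_\lambda}{\sqrt{|t|}}
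\int_{I_\lambda}e^{i\frac{\phi_\lambda(x,y)}{t}}\,u_0(y)\,dy,
\end{equation}
where the sum is countable, each $I_\lambda$ is an edge, the phases $\phi_\lambda$
are real, and $\sum_\lambda|a_\lambda|<\infty$. The $a_\lambda$ depend on $t$ only
through its sign. Moreover,
\begin{equation}\label{disp}
\|e^{it\Delta_\Gamma}u_0\|_{L^\infty(\Gamma)}\le
\frac{C}{\sqrt{|t|}}\,\|u_0\|_{L^1(\Gamma)}.
\end{equation}
\end{theo}

The proof imitates the solution of the Neumann problem on a half-line by even
extension. We extend the datum from each edge to $\R$ so that the vertex conditions
become reflection symmetries, which the free group preserves. The extension is a
series of images of $u_0$, whose coefficients are the Taylor coefficients of the
inverse of an explicit matrix. They are summable because this matrix is invertible
on the closed unit polydisc, and it is invertible because a finite forest has a
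leaf. No resolvent, spectral calculus or almost periodic function is needed, and no
determinant has to be computed. We also find that $C$ does not depend on the lengths
of the edges.

The ingredients have a history. Sums over images on graphs go back to Roth
\cite{Ro}; see also \cite{BHW}. The formulation by extension of the datum is the
one used for cosine families by Bobrowski \cite{Bo} and, on star graphs, by
Bobrowski and Ratajczyk \cite{BR}; for waves on a graph see also the proof of
\cite[Proposition~7.6]{LS}. Our matrix is the secular matrix of Kottos and
Smilansky \cite{KS}, with one variable for each edge as in Barra and Gaspard
\cite{BG}. Grouping waves by the number of times they cross each layer, and the use
of the polydisc, appear in Gibson's work on layered media \cite{Gi1,Gi2}. Finally,
Proposition~\ref{inv} is a matrix version of the argument by which Colin de
Verdi\`ere and Truc \cite[Sections 2 and 3]{CT} show that such trees have a strip
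free of resonances. What we add is that these ideas combine into a direct proof of
Theorem~\ref{main}. No result of these papers is assumed below.

The Strichartz estimates on $\Gamma$, and global well-posedness in $L^2(\Gamma)$ for
the nonlinearities $\pm|u|^pu$ with $0<p<4$, follow from \eqref{disp} in the usual
way \cite{BI,Caz}.

Section~\ref{notations} fixes the notation and Section~\ref{const} proves
Theorem~\ref{main}. Section~\ref{laminar} deals with step-function coefficients,
and Section~\ref{open} lists some questions.

\section{Notations and Preliminaries}\label{notations}

Let $\Gamma$ be a connected graph without cycles, with finitely many vertices and
edges. An edge is either a segment joining two vertices or a half-line issuing from
one vertex. That the external edges are infinite means that every vertex $v$ has
degree $d(v)\ge2$. We call $e_1,\dots,e_m$ the finite edges and
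$\ell=(\ell_1,\dots,\ell_m)$ their lengths.

An \emph{end} is a pair $b=(v,e)$ in which $v$ is a vertex of the edge $e$. Let $B$
be the set of ends and $B_v$ the set of ends at $v$. An infinite edge has one end.
A finite edge has two, written $b$ and $\bar b$. The end $b=(v,e)$ parametrizes $e$
by the distance to $v$, which ranges over $I_b=[0,\ell_j]$ if $e=e_j$ and over
$I_b=[0,\infty)$ if $e$ is infinite. A function $u$ on $\Gamma$ is thus a family of
functions $u_b:I_b\to\C$, $b\in B$, such that
\begin{equation}\label{glue}
u_{\bar b}(\ell_j-x)=u_b(x)\quad\text{when $b$ is an end of $e_j$.}
\end{equation}
The spaces $L^p(\Gamma)$ are taken with respect to length.

The Laplacian $\Delta_\Gamma$ is the second derivative on each edge. Its domain
consists of the functions that are $H^2$ on each edge and satisfy the Kirchhoff
conditions: at each vertex $v$, the values $u_b(0)$, $b\in B_v$, are equal and
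$\sum_{b\in B_v}u_b'(0)=0$. It is self-adjoint \cite[Section 1.4]{BK}. Hence for
$u_0\in D(\Delta_\Gamma)$ the function $e^{it\Delta_\Gamma}u_0$ is the unique
solution of
\begin{equation}\label{cauchy}
iu_t+\Delta_\Gamma u=0,\qquad u(0)=u_0,\qquad
u\in C(\R,D(\Delta_\Gamma))\cap C^1(\R,L^2(\Gamma)).
\end{equation}

We use two kinds of matrices on the Euclidean space $\C^B$, with operator norm
$\|\cdot\|$. The first is
\begin{equation}\label{defS}
(Sa)_b=\frac{2}{d(v)}\sum_{c\in B_v}a_c-a_b,\qquad b\in B_v.
\end{equation}
On each $\C^{B_v}$ it fixes the constant vectors and changes the sign of the vectors
with sum zero. So $S$ is unitary, $S^2=I$, and the Kirchhoff conditions say that
\begin{equation}\label{kirch}
S\,(u_b(0))_{b\in B}=(u_b(0))_{b\in B},\qquad
S\,(u_b'(0))_{b\in B}=-(u_b'(0))_{b\in B}.
\end{equation}
The second kind exchanges the two ends of a finite edge: $(J_ja)_b=a_{\bar b}$ if
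$b$ is an end of $e_j$, and $(J_ja)_b=0$ otherwise.

Multi-indices $\alpha$ range over $\N^m$, with $0\in\N$. For a star graph $m=0$, and
the only multi-index is $\alpha=0$.

\section{The constant coefficient case}\label{const}

\subsection{The description of the solution}

Let $\mathcal D$ be the space of smooth functions on $\Gamma$ whose support is
compact and contains no vertex. For $u_0\in\mathcal D$, let $f:\R\to\C^B$ have as
components the functions $(u_0)_b$, extended by zero outside $I_b$. The following
lemma is proved in \S\ref{structure}.

\begin{lemma}\label{ext}
There are matrices $C_\alpha$, independent of $\ell$ and with
$\sum_\alpha\|C_\alpha\|<\infty$, such that for every $u_0\in\mathcal D$ the
function
\begin{equation}\label{defF}
F(x)=g(x)+Sg(-x),\qquad\text{where}\quad
g(x)=\sum_{\alpha}C_\alpha f(x-\alpha\cdot\ell),
\end{equation}
has the following properties:
\begin{itemize}
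\item[(a)] $F(-x)=SF(x)$ for all $x\in\R$;
\item[(b)] $F_{\bar b}(\ell_j-x)=F_b(x)$ for all $x\in\R$, when $b$ is an end of
$e_j$;
\item[(c)] $F_b=(u_0)_b$ on $I_b$, for every $b\in B$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_0\in\mathcal D$. The series \eqref{defF} converges in $H^2(\R)$ and in
$L^1(\R)$. Applying the free group to each component, we get
\[
U(t)=e^{it\partial_x^2}F\in C(\R,H^2(\R))\cap C^1(\R,L^2(\R)).
\]
The free group commutes with constant matrices and with every reflection
$x\mapsto r-x$, so $U(t)$ satisfies (a) and (b) for all $t$. By (b), the
restrictions $U_b(t)|_{I_b}$ satisfy \eqref{glue} and define a function $u(t)$ on
$\Gamma$. Evaluating (a) and its derivative at $x=0$ gives \eqref{kirch}. By (c),
$u(0)=u_0$. Thus $u$ solves \eqref{cauchy}, and $u(t)=e^{it\Delta_\Gamma}u_0$.

Inserting \eqref{defF} in \eqref{free}, we obtain for $x\in I_b$
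\begin{multline}\label{kernel}
(e^{it\Delta_\Gamma}u_0)_b(x)=\sum_{\alpha}\sum_{c\in B}\int_{I_c}
\Big[(C_\alpha)_{bc}\,k_t(x-y-\alpha\cdot\ell)\\
+(SC_\alpha)_{bc}\,k_t(x+y+\alpha\cdot\ell)\Big](u_0)_c(y)\,dy .
\end{multline}
This is \eqref{repr}, with phases $\frac14(x\pm(y+\alpha\cdot\ell))^2$ and summable
coefficients. Each edge has at most two ends, so the right-hand side is bounded by
$C|t|^{-1/2}\|u_0\|_{L^1(\Gamma)}$ with $C=2\pi^{-1/2}\sum_\alpha\|C_\alpha\|$,
which is \eqref{disp}. Since $\mathcal D$ is dense in $L^1\cap L^2$, and the
left-hand side of \eqref{kernel} is continuous on $L^2$, both conclusions hold for
all $u_0\in L^1\cap L^2$.
\end{proof}

\subsection{Structure of the extension}\label{structure}

The absence of cycles is used only in the next statement, proved in
\S\ref{proofinv}.

\begin{prop}\label{inv}
The matrix $I-\sum_{j=1}^m z_jJ_jS$ is invertible whenever
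$|z_1|,\dots,|z_m|\le1$.
\end{prop}

\begin{proof}[Proof of Lemma \ref{ext}]
By compactness, the matrix remains invertible on a closed polydisc $|z_j|\le r$ with
$r>1$. Its inverse $M(z)$ is holomorphic there, and we define the $C_\alpha$ by
\[
M(z)=\sum_\alpha C_\alpha z^\alpha .
\]
Cauchy's inequalities give $\|C_\alpha\|\le Kr^{-(\alpha_1+\dots+\alpha_m)}$ for
some $K$, so $\sum_\alpha\|C_\alpha\|<\infty$.

We compare coefficients in $M=I+\sum_jz_jJ_jSM$, writing $\varepsilon_j$ for the
$j$-th unit multi-index. We get $C_0=I$ and
$C_\alpha=\sum_{j:\,\alpha_j\ge1}J_jSC_{\alpha-\varepsilon_j}$ for $\alpha\neq0$.
With $h=Sg$ it follows that
\[
g(x)=f(x)+\sum_{j=1}^mJ_j\,h(x-\ell_j),
\]
and therefore, for all $x\in\R$,
\begin{equation}\label{Fb}
F_b(x)=
\begin{cases}
f_b(x)+h_b(-x)+h_{\bar b}(x-\ell_j)&\text{if $b$ is an end of $e_j$,}\\
f_b(x)+h_b(-x)&\text{if $b$ is the end of an infinite edge.}
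\end{cases}
\end{equation}
Property (a) follows from \eqref{defF} and $S^2=I$. Replacing $(b,x)$ by
$(\bar b,\ell_j-x)$ in the first line of \eqref{Fb} leaves the first term unchanged,
by \eqref{glue}, and exchanges the other two. This is (b). Finally $f$ vanishes on
$(-\infty,0]$, hence so do $g$ and $h$. For $x\in I_b$ only the term $f_b(x)$
remains in \eqref{Fb}, which is (c).
\end{proof}

\subsection{Proof of Proposition \ref{inv}}\label{proofinv}

Suppose that $a=\sum_jz_jJ_jSa$, and put $p=Sa$. Then $a_b=z_jp_{\bar b}$ at the
ends of $e_j$, and $a_b=0$ at the ends of infinite edges. Let $B'$ be the set of
ends of finite edges. As $S$ is unitary,
\begin{equation}\label{energy}
\sum_{b\in B}|p_b|^2=\sum_{b\in B'}|a_b|^2\le\sum_{b\in B'}|p_{\bar b}|^2
=\sum_{b\in B'}|p_b|^2 .
\end{equation}
Hence $p_b=0$ for $b\notin B'$, and equality holds term by term:
\begin{equation}\label{mod}
|a_b|=|p_{\bar b}|\quad\text{for all }b\in B'.
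\end{equation}

Call an edge \emph{active} if $a$ or $p$ is nonzero at one of its ends. We have just
seen that active edges are finite. If $a\ne0$, they form a nonempty finite forest,
so some vertex $v$ lies on exactly one active edge. Let $b$ be the end of that edge
at $v$. Since $d(v)\ge2$, there is another end $c\in B_v$, and \eqref{defS} gives
\begin{equation}\label{leaf}
0=p_c=\frac{2}{d(v)}\,a_b .
\end{equation}
So $a$ vanishes on $B_v$, and then so does $p=Sa$. By \eqref{mod},
$a_{\bar b}=p_{\bar b}=0$ as well. The edge is therefore not active, a
contradiction. Hence $a=0$. \qed

\medskip

The proof of Theorem~\ref{main} is complete. We add two comments.

\begin{rem}
The entries of $C_\alpha$ add up the amplitudes of the walks that cross each $e_j$
exactly $\alpha_j$ times. This grouping is essential, because the series over
individual walks need not converge absolutely. Take a vertex of degree $3$ joined to
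three vertices, each carrying five half-lines. Every round trip from the centre
multiplies the sum of the moduli of the amplitudes by
$\frac23\,(\frac13+\frac23+\frac23)=\frac{10}9$.
\end{rem}

\begin{rem}
Formula \eqref{kernel} lists the terms of \eqref{repr} separately for each edge $e$
containing $x$, as in \cite{BI}. One may also use a single list for all edges. Fix
the sign of $t$ and the edge $e'$ of integration, and write the kernel for $x\in e$
as $|t|^{-1/2}\sum_\lambda a^e_\lambda e^{i\phi^e_\lambda/t}$. If
$u_0\in\mathcal D$ is supported in $e'$ and has integral $1$, then
$\sqrt{|t|}\,u(t,x)\to\sum_\lambda a^e_\lambda$ for $x\in e$ as $|t|\to\infty$.
Since $u(t)$ is continuous at the vertices, this limit is a number $s$ independent
of $e$. The kernel therefore equals
\[
|t|^{-1/2}\Big(s+\sum_e\sum_\lambda a^e_\lambda
\big(e^{i\mathbf 1_e(x)\phi^e_\lambda(x,y)/t}-1\big)\Big),
\]
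whose coefficients are summable and independent of $x$.
\end{rem}

\section{The laminar coefficient case}\label{laminar}

Let $\sigma$ be a positive step function on $\Gamma$ with finitely many jumps. We
regard the jumps as vertices of degree two, so that $\sigma$ takes a constant value
$\sigma_b$ on the edge of each end $b$. The operator
$\Delta_{\sigma,\Gamma}=\partial_x(\sigma\partial_x)$ is self-adjoint on the
continuous functions that are $H^2$ on each edge and satisfy
$\sum_{b\in B_v}\sigma_bu_b'(0)=0$ at each vertex. The corresponding result of
\cite{BI} is the following.

\begin{theo}
Theorem \ref{main} holds with $\Delta_{\sigma,\Gamma}$ in place of $\Delta_\Gamma$.
\end{theo}

\begin{proof}
Put $w_b=\sqrt{\sigma_b}$, and divide the coordinate on each edge by $w_b$. This
changes the $L^p$ norms into equivalent ones. The operator becomes the second
derivative, and the condition on derivatives becomes
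$\sum_{b\in B_v}w_bu_b'(0)=0$. The vertex conditions again take the form
\eqref{kirch} if we set
\[
(Sa)_b=2\,\frac{\sum_{c\in B_v}w_ca_c}{\sum_{c\in B_v}w_c}-a_b,\qquad b\in B_v.
\]
This matrix satisfies $S^2=I$ and preserves $\sum_bw_b|a_b|^2$. Since
$w_{\bar b}=w_b$, relation \eqref{energy} holds with the weights $w_b$ inserted. In
\eqref{leaf}, the factor $2/d(v)$ is replaced by another positive number. The rest
of Section~\ref{const} is unchanged, apart from the value of $C$.
\end{proof}

\section{Open Problems}\label{open}

Our constant depends only on the combinatorial tree, but the radius $r$ in
\S\ref{structure} comes from compactness. It would be interesting to know how the
best constant in \eqref{disp} grows with the number of vertices.

The proof of Theorem~\ref{main} applies to the conditions \eqref{kirch} whenever $S$
acts on each $\C^{B_v}$ as a self-adjoint unitary matrix with no coordinate vector
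among its eigenvectors. Indeed, this is all that is needed to conclude that $a_b=0$
in \S\ref{proofinv}. For $\delta$ couplings \cite{BI2}, or for the general couplings
treated on star graphs in \cite{GI}, the scattering matrix at a vertex depends on
the frequency and the images are no longer plain translates. We do not know whether
the method can be adapted to them.

If $\Gamma$ contains a cycle, Proposition~\ref{inv} fails at $z=(1,\dots,1)$: give
$a$ the values $1$ and $-1$ alternately on the successive ends along the cycle, and
$0$ elsewhere. Sufficient conditions for dispersion on the continuous spectral
subspace of such graphs are given in \cite{AAN}. One may ask for which edge lengths
the series of images is still summable on that subspace.

\end{document}
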